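\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Mld}{\operatorname{Mld}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title[Accumulation of minimal log discrepancies]
{Accumulation of minimal log discrepancies for non-degenerate complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Shokurov's conjecture on the accumulation of minimal log
discrepancies for abelian quotients of non-degenerate complete
intersections, of any dimension and codimension. These numbers accumulate
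only from above, and their limits are exactly the minimal log discrepancies
of smaller dimension.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A {\em log pair} $(X,B)$ consists of a normal complex variety and an
effective $\R$-divisor for which $K_X+B$ is $\R$-Cartier. Its singularity at
a closed point $P$ is measured by the {\em minimal log discrepancy}
$a(P;X,B)$. Shokurov conjectured that, in fixed dimension and under suitable
conditions on the coefficients of $B$, these numbers satisfy the ascending
chain condition (ACC) and have accumulation points coming from smaller
dimension~\cite{Sh88, Am06}. Termination of flips follows from the ACC and
lower semicontinuity~\cite{Sh04}, and a proof of the latter was recently
given by Landi~\cite{La}. Known cases of the ACC include
surfaces~\cite{Al}, terminal threefolds~\cite{HLL}, pairs on a fixed
threefold~\cite{Kk24}, monomial ideals~\cite{MN} and quotient
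singularities~\cite{NS22}. Closest to this paper is the work of
Borisov~\cite{Bo97} and Ambro~\cite{Am06}, who proved both parts of the
conjecture for toric varieties and toric log pairs. We extend their results to
non-degenerate complete intersections. The conjecture for arbitrary log pairs is
not settled here.

Let $G$ be a finite diagonal group acting on $\bC^d$, and let
$f_1,\ldots,f_r$ be a Newton non-degenerate system of semi-invariant
polynomials vanishing at $0$. Suppose that $f_1,\ldots,f_c$ define a normal
complete intersection $Y$. We call the quotient $(X,B)$ of
$(Y,\sum_{j>c}\gamma_j\dv f_j)$ by $G$ a {\em non-degenerate germ} with
coefficients $\gamma_j$ (Definition~\ref{germ}). For $\Gamma\subset(0,1]$, let
$\Mld_n(\Gamma)$ consist of $0$ and of the numbers $a(0;X,B)$, for all log
canonical non-degenerate germs with $\dim X\le n$ and coefficients in
$\Gamma$. Thus $\Mld_0(\Gamma)=\{0\}$.

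\begin{Mthm}
Let $n\ge 1$ and $1\in\Gamma\subset(0,1]$.
\begin{itemize}
\item[(i)] If $\Gamma$ satisfies the descending chain condition, then
$\Mld_n(\Gamma)$ satisfies the ACC.
\item[(ii)] If $\Gamma$ has no accumulation point in $\R$ other than $1$, then
the set of accumulation points of $\Mld_n(\Gamma)$ is $\Mld_{n-1}(\Gamma)$.
\end{itemize}
\end{Mthm}

The case $\Gamma=\{1\}$ covers germs without boundary, and there $B$ always has standard
coefficients. Under the assumption of (ii), $\Mld_n(\Gamma)$ is closed
and has order type $\omega^n+1$ for the decreasing order. We do not assume that $Y$
is log terminal, so precise inversion of adjunction may fail for
$X$~\cite{NS24}. Nor do we bound the codimension. The equations may have
linear terms, so the theorem also applies to germs which become
non-degenerate complete intersections only after a re-embedding.

The proof studies a convex piecewise linear function on the positive
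orthant. The minimal log discrepancy is its minimum on the lattice points of
a tropical variety. We extend to complete intersections an argument of
Ambro~\cite{Am03} for hypersurfaces (Lemma~\ref{key}), and use it to remove
the tropical constraint (Propositions~\ref{pia} and~\ref{chart}). The weights
of a minimizer define a bounded sum of sawtooth functions, which allows us to
bound the codimension (Proposition~\ref{codim}). We can then pass to a limit,
in which the lattice becomes a closed subgroup of $\R^d$. It remains to
realize the limit by a germ of smaller dimension (Proposition~\ref{real}).

\section{Preliminary}

The log discrepancy of a prime divisor $E$ on a resolution
$\mu\colon X'\to X$ is $a(E;X,B)=1+\operatorname{mult}_E(K_{X'}-\mu^*(K_X+B))$.
The pair is {\em log canonical} if all these numbers are non-negative, and
$a(P;X,B)$ is their infimum over the divisors with center $P$.

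Let $\sigma=\R^d_{\ge0}$, with interior $\sigma^\circ$ and basis
$e_1,\ldots,e_d$. We write $|a|=\sum_i a_i$ and $e_I=\sum_{i\in I}e_i$. Let
$T_I\subset\bC^d$ be the set of points whose vanishing coordinates are exactly
those indexed by $I$, and let $T=T_\emptyset$. For a polynomial $f$, the sum of
its terms of least $a$-weight is denoted by $\ini_af$.

\begin{defn}\label{germ}
A system of non-zero polynomials $f_1,\ldots,f_r$ is {\em non-degenerate} if,
for all $a\in\sigma^\circ$ and $x\in T$, those $\ini_af_j$ which vanish at $x$
have linearly independent differentials at $x$.

Suppose in addition that the $f_j$ vanish at $0$ and are semi-invariant under a
finite subgroup $G\subset T$. Let $0\le c\le r$, and suppose that the germ at
$0$ of $Y\colon(f_1=\cdots=f_c=0)$ is normal, has dimension $d-c\ge1$, and is not
contained in $(x_1\cdots x_d\,f_{c+1}\cdots f_r=0)$. Let
$B_Y=\sum_{j>c}\gamma_j\dv(f_j|_Y)$, with $\gamma_j\in(0,1]$. Let
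$\pi\colon Y\to X=Y/G$ be the quotient map, and define $B$ by
$\pi^*(K_X+B)=K_Y+B_Y$. Then $(X,B)$ is a {\em non-degenerate germ}.
\end{defn}

The combinatorial counterpart of a germ is the following.

\begin{defn}\label{datum}
Consider a closed subgroup $H\subset\R^d$ containing $\Z^d$, integers
$0\le c\le r$, non-empty finite sets
$S_1,\ldots,S_r\subset\Z^d_{\ge0}\setminus\{0\}$, and coefficients
$\gamma_1,\ldots,\gamma_r\in(0,1]$ with $\gamma_j=1$ for $j\le c$. For
$a\in\R^d$, set
$$
l_j(a)=\min_{m\in S_j}(a,m),\quad
\psi(a)=|a|-\sum_{j=1}^cl_j(a),\quad
\varphi(a)=|a|-\sum_{j=1}^r\gamma_jl_j(a).
$$
These objects form a {\em datum} $\cD$ if
\begin{itemize}
\item[(D1)] $(a,m-m')\in\Z$ for all $j$, all $m,m'\in S_j$ and all $a\in H$;
\item[(D2)] $\varphi\ge0$ on $\sigma$.
\end{itemize}
The datum is {\em discrete} if $H$ is a lattice, and {\em strict} if $\psi>0$
on $\sigma\setminus\{0\}$.
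\end{defn}

Both $\varphi$ and $\psi$ are convex, and $0\le\varphi\le\psi$ on $\sigma$. In
particular, the zeros of $\psi$ in $\sigma$ form a rational polyhedral cone.

Let $\tr_j(a)=\{m\in S_j;\ (a,m)=l_j(a)\}$, and let $V_j(a)$ be the vector space
spanned by the differences of elements of $\tr_j(a)$. We call $a$
{\em tropical} if
$$
\dim\sum_{j\in J}V_j(a)\ge|J|\quad\text{for every }J\subset\{1,\ldots,c\}.
$$
By the criterion of Bernstein and Khovanskii (see~\cite{Kh16}), this holds if
and only if general polynomials with supports $\tr_1(a),\ldots,\tr_c(a)$ have a
common zero in $T$. For $a\in\sigma^\circ$, the criterion also applies to the
$a$-initial forms of any non-degenerate system with supports $S_j$. Indeed,
these forms and all their initial forms satisfy the transversality condition of
Definition~\ref{germ}. The systems with this property form a connected family,
over which the closures of the zero sets in a suitable toric compactification
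of $T$ form a smooth proper family~\cite{Kh77}.

We attach two numbers to a datum:
$$
\alpha(\cD)=\inf_{H\cap\sigma^\circ}\varphi,\qquad
\beta(\cD)=\inf\{\varphi(a);\ a\in H\cap\sigma^\circ\text{ tropical}\}.
$$
We allow $d=0$, in which case $\alpha(\cD)=0$. If $\cD$ is discrete, choose a
fan $\Sigma$ subdividing $\sigma$, regular with respect to $H$, on whose cones
all $l_j$ are linear. The sets $\tr_j(a)$ are constant on the relative interior
of each cone. Among the lattice points of this relative interior, $\varphi$ is
smallest at the sum of the primitive generators. Hence, for a discrete datum,
both infima are attained when finite.

To a non-degenerate germ we associate the lattice
$H=\{a;\ \exp(2\pi ia)\in G\}$, the supports $S_j$ of the $f_j$, and the
$\gamma_j$. Condition (D1) expresses semi-invariance.

\begin{lem}\label{formula}
A non-degenerate germ $(X,B)$ is log canonical if and only if {\rm (D2)} holds.
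In this case $a(0;X,B)=\beta(\cD)$, where $\cD$ is the associated datum.
\end{lem}

\begin{proof}
Suppose that $(X,B)$ is log canonical. Then so is $(Y,B_Y)$. Since $Y$ is
normal, the complete intersections $(f_1=\cdots=f_k=0)$, $k\le c$, are normal
near $0$. By~\cite{Kk07}, a pair $(V,S+\Delta)$, with $S$ a normal Cartier
divisor not contained in the support of $\Delta$, is log canonical near $S$ if
$(S,\Delta|_S)$ is. Applying this $c$ times, we find that
$(\bC^d,\sum_{j=1}^r\gamma_j\dv f_j)$ is log canonical near $0$. Its log
discrepancy at the monomial valuation of weight $a\in\sigma$ is $\varphi(a)$.
This gives (D2).

Conversely, take $\Sigma$ as above. Let $W\to\bC^d/G$ be the corresponding toric
resolution, and let $E_\rho$ be the invariant divisor of a primitive generator
$\rho$. For $\tau\in\Sigma$, choose $m_j\in S_j$ with $l_j=(\,\cdot\,,m_j)$ on
$\tau$. On the chart of $\tau$, the function $\tilde f_j=x^{-m_j}f_j$ is regular
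and defines the closure $D_j$ of $(T\cap\{f_j=0\})/G$. On the orbit of $\tau$ it
restricts to $x^{-m_j}\ini_af_j$, where $a$ is in the relative interior of
$\tau$. The fiber over $0$ is the union of the orbits for which
$a\in\sigma^\circ$. By non-degeneracy, $\sum E_\rho+\sum D_j$ has simple normal
crossings near this fiber. Hence $X'=D_1\cap\cdots\cap D_c$ resolves the germ
$X$, and it meets such an orbit if and only if $a$ is tropical.

The sheaf $\omega_Y$ is generated by
$$
\operatorname{Res}\frac{dx_1\wedge\cdots\wedge dx_d}{f_1\cdots f_c}
=\frac{x_1\cdots x_d}{x^{m_1+\cdots+m_c}}\,
\operatorname{Res}\frac{d\log x_1\wedge\cdots\wedge d\log x_d}
{\tilde f_1\cdots\tilde f_c},
$$
and the last residue is a local generator of $\omega_{X'}(\sum E_\rho)$.
Therefore the pullback of $K_X+B$ is
$$
K_{X'}+\sum_\rho(1-\varphi(\rho))E_\rho|_{X'}+\sum_{j>c}\gamma_jD_j|_{X'}.
$$
So (D2) implies that $(X,B)$ is log canonical.

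Assume (D2), and let $F$ be a prime divisor over $X$ with center $0$. The point
$a=\sum_\rho\operatorname{ord}_F(E_\rho)\rho$ lies in $H\cap\sigma^\circ$ and is
tropical. Since $(X',\sum E_\rho+\sum_{j>c}\gamma_jD_j)$ is log canonical,
$a(F;X,B)\ge\varphi(a)$. In the other direction, let $a\in H\cap\sigma^\circ$ be
primitive and tropical. We may choose $\Sigma$ with $a$ among its generators.
Any component of $E_a\cap X'$ then has center $0$ and log discrepancy
$\varphi(a)$.
\end{proof}

\begin{lem}\label{general}
Every strict discrete datum with $d\ge1$ is associated to a non-degenerate germ
of dimension $d-c$.
\end{lem}

\begin{proof}
Let $f_j$ be general polynomials with supports $S_j$. By Bertini's theorem, the
transversality condition of Definition~\ref{germ} holds for every $a\in\sigma$.
For $I\ne\emptyset$, the number of $f_j$ with $j\le c$ which vanish identically
on $T_I$ is at most $\sum_{j\le c}l_j(e_I)<|I|$. It follows that $c<d$ and
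$\dim(Y\cap T_I)<d-c$. Thus every component of $Y$ meets $T$, and $Y$ is a
reduced complete intersection. No $f_j$ with $j>c$ vanishes on a component.

It remains to check normality, and we may assume $c>0$. Compute the log
discrepancies of $(\bC^d,\sum_{j\le c}\dv f_j)$ on a toric log resolution. Since
$\psi>0$, the pair is log canonical and all its log canonical centers meet $T$.
So the components of $Y$ are its minimal log canonical centers. On a smooth
variety, such centers are pairwise disjoint and
normal~\cite[1.5, 1.6]{Km}.
\end{proof}

\section{The log discrepancy function}

We now compare $\alpha$ and $\beta$. For one equation and $H=\Z^d$, the idea of
moving a minimizer by adding basis vectors is due to Ambro~\cite{Am03}. With
several equations, one has to add several basis vectors at once.

\begin{lem}\label{key}
Let $\cD$ be a datum, and suppose that $a\in H\cap\sigma^\circ$ is not tropical.
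Then there is a non-empty set $I$ such that $\psi(a+e_I)\le\psi(a)$ and
$\varphi(a+e_I)\le\varphi(a)$.
\end{lem}

\begin{proof}
Let $g_1,\ldots,g_c$ be general polynomials with supports
$\tr_1(a),\ldots,\tr_c(a)$. They vanish at $0$, so their common zero set has a
component of dimension at least $d-c$. Its generic point lies in some $T_I$, and
$I\ne\emptyset$ because $a$ is not tropical. Let $J$ be the set of $j\le c$ such
that $g_j$ vanishes identically on $T_I$. The other $g_j$ are general, so
$$
d-c\le d-|I|-(c-|J|),
$$
that is, $|I|\le|J|$.

Let $j\in J$ and $m\in S_j$. If $m\in\tr_j(a)$, then $(e_I,m)\ge1$. Otherwise
$(a,m)\ge l_j(a)+1$, by (D1). Hence $l_j(a+e_I)\ge l_j(a)+1$. For all remaining
indices $j\le r$ we have $l_j(a+e_I)\ge l_j(a)$. Both inequalities follow.
\end{proof}

\begin{prop}\label{pia}
If $\cD$ is strict, then $\alpha(\cD)=\beta(\cD)$.
\end{prop}

\begin{proof}
There is $\epsilon>0$ with $\psi(a)\ge\epsilon|a|$ on $\sigma$. Start from any
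$a\in H\cap\sigma^\circ$ and apply Lemma~\ref{key} repeatedly. Each step
increases $|a|$ by at least $1$ and does not increase $\psi$. After finitely many
steps we therefore reach a tropical point, and $\varphi$ has not increased.
\end{proof}

Strictness cannot be dropped (compare~\cite{NS24}). For
$x_1^3+x_2^3+x_3^3$ in $\bC^5$ and $H=\Z^5+\Z\cdot\frac13(0,1,2,1,1)$, the
tropical points of $H$ lie in $\Z^5$. One finds $\alpha=5/3$ and $\beta=2$. We
handle such cases by passing to a chart of a weighted blow up.

\begin{prop}\label{chart}
Let $\cD$ be a discrete datum with $\beta(\cD)<\infty$. There is a strict
discrete datum $\cD'$ with $\alpha(\cD')=\beta(\cD)$ and $d'-c'\le d-c$, whose
coefficients belong to $\{1,\gamma_1,\ldots,\gamma_r\}$.
\end{prop}

\begin{proof}
By Proposition~\ref{pia}, we may assume that the cone
$Z=\sigma\cap\{\psi=0\}$ is not zero. Let $a\in H\cap\sigma^\circ$ be a tropical
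point with $\varphi(a)=\beta(\cD)$. Choose a rational point $z$ of the rational
polytope $Z\cap(a-\sigma)$ at which $|z|$ is maximal. Then $z\ne0$. Let
$K=\{i;\ a_i>z_i\}$. By maximality, $Z\cap\R^K=\{0\}$. Let $w\in\Z^d$ be a
positive multiple of $z$. Then $\varphi(w)=\psi(w)=0$, and
$$
\iota\colon\R^K\times\R\to\R^d,\qquad(b,t)\mapsto b+tw
$$
is injective. The image of the open orthant lies in $\sigma^\circ$ and contains
$a$.

Let $d'=|K|+1$ and $H'=\iota^{-1}(H)$. Let $S'_j$ be the image of $S_j$ under
$m\mapsto(m|_K,(w,m)-l_j(w))$, so that $l'_j(b,t)=l_j(b+tw)-t\,l_j(w)$. Discard
the sets $S'_j$ which contain $0$, since for them $l'_j$ vanishes on the
orthant. Let $c'$ be the number of remaining indices $j\le c$. Finally, add
$S'_{r+1}=\{(0,1)\}$ with coefficient $1$. On the orthant we then have
$$
\varphi'(b,t)=\varphi(b+tw),\qquad\psi'(b,t)=\psi(b+tw)+t.
$$
Thus we have defined a strict discrete datum $\cD'$, with
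$\alpha(\cD')\le\varphi(a)$.

Let $(b,t)$ be a point of the open orthant. If $j\le c$ was discarded, then
$\tr_j(b+tw)$ consists of the $m\in S_j$ which map to $0$. Hence
$V_j(b+tw)=V_j(a)$, and this space lies in the kernel of the transpose
$\iota^*$. The kernel has dimension $d-d'$ and $a$ is tropical, so
$c-c'\le d-d'$. For the other $j\le c$ we have $\iota^*V_j(b+tw)=V'_j(b,t)$.
Adding the dimensions of kernel and image, we see that $b+tw$ is tropical for
$\cD$ whenever $(b,t)$ is tropical for $\cD'$. By Proposition~\ref{pia},
$$
\beta(\cD)\le\beta(\cD')=\alpha(\cD')\le\varphi(a)=\beta(\cD).
$$
\end{proof}

\section{Bounding the codimension}

Sums of sawtooth functions were related to cyclic quotient singularities by
Borisov~\cite{Bo08}. The next lemma is a form of a theorem of Bell and
Bober~\cite{BB}. We include a proof, by their Fourier method, because we do not
assume $\sum a_i=\sum h_j$. Braces denote fractional parts.

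\begin{lem}\label{saw}
Let $a_1,\ldots,a_d$ and $h_1,\ldots,h_c$ be positive rational numbers, with
$a_i\ne h_j$ for all $i,j$. Suppose that $d\ge1$, $d-c\le n$, and
$$
F(s)=\sum_{i=1}^d\{sa_i\}-\sum_{j=1}^c\{sh_j\}\ge0\quad\text{for all }s\in\R.
$$
Then $E=d+c$ satisfies $\sqrt E\le3n(1+\log E)$.
\end{lem}

\begin{proof}
After rescaling $s$, we may assume that the $a_i$ and $h_j$ are integers. For
almost all $s$ we have $F(s)+F(-s)=d-c$, and hence
$|F(s)-\frac{d-c}2|\le\frac n2$. Let
$\epsilon_k=\#\{i;\ a_i=k\}-\#\{j;\ h_j=k\}$ and $A=\{k;\ \epsilon_k\ne0\}$. By
assumption, $\sum|\epsilon_k|=E$. We have the Fourier expansion
$$
F(s)-\frac{d-c}2=-\frac1\pi\sum_{p\ge1}u_p\sin2\pi ps,\qquad
u_p=\frac1p\sum_{k\mid p}k\epsilon_k.
$$
Parseval's identity gives $\sum u_p^2\le\pi^2n^2/2$. M\"obius inversion gives
$|\epsilon_k|\le\sum_{p\mid k}|u_p|\,p/k$. Summing over $k\in A$ and using the
Cauchy--Schwarz inequality, we obtain
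$$
E^2\le\frac{\pi^2n^2}2\sum_{k,k'\in A}\ \sum_{p\mid\gcd(k,k')}\frac{p^2}{kk'}
\le\frac{\pi^4n^2}{12}\sum_{k,k'\in A}\frac{\gcd(k,k')^2}{kk'}.
$$
The last summand equals $1/(xy)$, where $k'/k=x/y$ in lowest terms. For fixed
$k$, the pairs $(x,y)$ are distinct, and each of $x$ and $y$ takes at most $E$
values. So the sum over $k'$ is at most $(1+\log E)^2$. Since $|A|\le E$ and
$\pi^4/12<9$, the claim follows.
\end{proof}

\begin{prop}\label{codim}
For each $n\ge1$ there is a number $d(n)$ with the following property. If $\cD$
is a discrete datum with $d-c\le n$ and coefficients in $\Gamma$, then there is
another such datum, with the same value of $\alpha$, for which $d\le d(n)$.
\end{prop}

\begin{proof}
Among all such data with a given value $\alpha$, choose one with $d$ minimal. We
may assume $d\ge2$. Let $a\in H\cap\sigma^\circ$ satisfy $\varphi(a)=\alpha$, and
set $h_j=l_j(a)$. Replace $H$ by $\Z^d+\Z a$. By (D1), $S_j$ is contained in
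$$
P_j=\{m\in\Z^d_{\ge0};\ (a,m)\in h_j+\Z_{\ge0}\}.
$$
Replace $S_j$ by the finite set of minimal elements of $P_j$ for the
coordinatewise order. On $\sigma$, the function $l_j$ is now the minimum over
$P_j$. This does not decrease $\varphi$ on $\sigma$ and does not change
$\varphi(a)$. So $\alpha$ is unchanged.

We claim that $a_i\ne h_j$ for all $i$ and all $j\le c$. Suppose, say, that
$a_d=h_c$. Let $\bar a=(a_1,\ldots,a_{d-1})$,
$\bar H=\Z^{d-1}+\Z\bar a$ and $\bar P_j=\{m\in P_j;\ m_d=0\}$. Let $\bar l_j$
denote the minimum over $\bar P_j$. Take a point
$\bar b\in\Z^{d-1}+k\bar a$, $k\in\Z$, with positive coordinates. We extend it
to a point $b=(\bar b,b_d)\in H\cap\sigma^\circ$ such that
\begin{equation}\label{ext}
l_c(b)\ge b_d,\qquad l_j(b)\ge\bar l_j(\bar b)\quad(j\ne c).
\end{equation}
\begin{itemize}
\item[a)] Suppose $\bar P_c\ne\emptyset$. Choose $\nu\in\bar P_c$ of least
$\bar b$-weight, and let $b_d$ be this weight. Then $b_d\equiv ka_d\pmod\Z$, and
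$l_c(b)\ge b_d$. For $m\in P_j$, the vector $m+m_d(\nu-e_d)$ lies in $\bar P_j$
and has the same $b$-weight as $m$. So $\bar P_j\ne\emptyset$,
and~\eqref{ext} holds.
\item[b)] Suppose $\bar P_c=\emptyset$. Then $l_c(e_d)\ge1$, and
$\varphi(e_d)\ge0$ forces $\bar P_j\ne\emptyset$ for $j\ne c$. Any sufficiently
large $b_d\in ka_d+\Z$ satisfies~\eqref{ext}.
\end{itemize}
Consider $\bar H$ together with the sets of minimal elements of the $\bar P_j$,
$j\ne c$, and their coefficients $\gamma_j$. By~\eqref{ext}, the associated
function satisfies $\bar\varphi(\bar b)\ge\varphi(b)\ge\alpha$. In particular
(D2) holds, by homogeneity and continuity. Also
$\bar\varphi(\bar a)\le|\bar a|-\sum_{j\ne c}\gamma_jh_j=\alpha$. We have
obtained a datum with the same $\alpha$, and with $d$ and $c$ both lowered by
one. This contradicts minimality and proves the claim.

Now let $s\in\R$. Choose $\theta\in(0,1]$ such that $k=s+\theta$ is an integer,
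and set $b_i=\theta a_i+\{sa_i\}$. Then $b\in ka+\Z^d$, so
$b\in H\cap\sigma^\circ$. For $m\in S_j$, the number $(b,m)-\theta h_j$ is
non-negative and congruent to $sh_j$ modulo $\Z$. Hence
$l_j(b)\ge\theta h_j+\{sh_j\}$, and
$$
\alpha\le\varphi(b)\le\theta\alpha+\sum_{i=1}^d\{sa_i\}-\sum_{j=1}^c\{sh_j\}.
$$
Since $\theta\alpha\le\alpha$, Lemma~\ref{saw} applies and bounds $d$ in terms of
$n$.
\end{proof}

\section{Accumulation points}

Limits of discrete data need not be discrete. For a datum $\cD$, let $L$ be the
identity component of $H$. It is a linear subspace of $\R^d$, open in $H$. By
(D1), $(\xi,m)$ does not depend on $m\in S_j$ when $\xi\in L$. Therefore
$$
l_j(a+\xi)=l_j(a)+l_j(\xi),\quad\tr_j(a+\xi)=\tr_j(a)
\qquad(a\in\R^d,\ \xi\in L).
$$
In particular, $\varphi$ and the $l_j$ are linear on $L$. We define
$$
\dim\cD=d-c-\operatorname{rank}(\varphi|_L,l_{c+1}|_L,\ldots,l_r|_L).
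$$
For a discrete datum, $\dim\cD=d-c$.

Let $I\subset\{1,\ldots,d\}$ be such that $L$ meets the subspace
$R_I=\{a;\ a_i=0\text{ for }i\in I\}$ only in $0$. We define a discrete datum
$\cD_I$ in $R_I$, with lattice $H\cap R_I$, by projecting the $S_j$ to $R_I$ and
discarding the projections which contain $0$. On $\sigma\cap R_I$, its functions
$\varphi$ and $\psi$ agree with those of $\cD$. So $\cD_I$ is strict if $\cD$ is.

\begin{lem}\label{face}
For every $a\in H\cap\sigma^\circ$, there is a set $I$ as above such that:
\begin{itemize}
\item[a)] $\alpha(\cD)\le\alpha(\cD_I)\le\varphi(a)$.
\item[b)] If $\varphi|_L=0$, then $\varphi$ takes the value $\alpha(\cD_I)$ on
$H\cap\sigma^\circ$.
\item[c)] If $a$ is tropical, then $\dim\cD_I\le\dim\cD$.
\end{itemize}
\end{lem}

\begin{proof}
The polyhedron $(a+L)\cap\sigma$ contains no line, and $\varphi$ is affine and
non-negative on it. So $\varphi$ attains its minimum there at a vertex $v$. Let
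$I=\{i;\ v_i=0\}$. Since $v$ is a vertex, $L\cap R_I=0$. The point $v\in H$ lies
in the open orthant of $R_I$, so $\alpha(\cD_I)\le\varphi(v)\le\varphi(a)$.

Let $b$ be a point at which $\alpha(\cD_I)$ is attained. The vector
$\xi=a-v\in L$ has $\xi_i>0$ for $i\in I$. For small $\epsilon>0$, the point
$b+\epsilon\xi$ lies in $H\cap\sigma^\circ$, and
$\varphi(b+\epsilon\xi)=\alpha(\cD_I)+\epsilon\varphi(\xi)$. This proves a) and
b).

Let $J$ be the set of discarded indices $j\le c$. For $j\in J$ we have
$l_j(v)=0$, so the elements of $\tr_j(v)=\tr_j(a)$ are orthogonal to $R_I$. Thus
$V_j(a)$ is orthogonal to $R_I\oplus L$. If $a$ is tropical, it follows that
$|J|\le|I|-\dim L$. Hence
$$
\dim\cD_I=(d-|I|)-(c-|J|)\le d-c-\dim L\le\dim\cD.
$$
\end{proof}

\begin{prop}\label{real}
Suppose that $1\in\Gamma$, and let $\cD$ be a datum with coefficients in
$\Gamma$. Then $\dim\cD\ge0$ and $\alpha(\cD)\in\Mld_{\dim\cD}(\Gamma)$.
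\end{prop}

\begin{proof}
We use induction on $c$. Suppose first that $\cD$ is strict, as is always the
case if $c=0$. By Proposition~\ref{pia}, $\alpha(\cD)$ is an infimum over
tropical points. Only finitely many sets $I$ can occur in Lemma~\ref{face}, so
$\alpha(\cD)=\alpha(\cD_I)$ for a strict discrete datum $\cD_I$ with
$\dim\cD_I\le\dim\cD$. If $R_I=0$, then $\dim\cD_I=0$ and $\alpha(\cD)=0$.
Otherwise, Lemmas~\ref{general} and~\ref{formula} and Proposition~\ref{pia} show
that $\alpha(\cD_I)$ is the minimal log discrepancy of a non-degenerate germ of
dimension $\dim\cD_I$.

Suppose now that $\psi(w)=0$ for some non-zero $w\in\sigma\cap\Z^d$. By (D2),
$\varphi(w)=0$ and $l_j(w)=0$ for $j>c$. Since $\sum_{j\le c}l_j(w)=|w|$, we may
assume $l_c(w)>0$. Keep the same coefficients, and set
$$
H'=H+\R w,\qquad S'_j=\tr_j(w),\qquad c'=c-1.
$$
The group $H'$ is closed because $w$ is integral, and (D1) holds. For any $a$
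and all large real $t$ we have $l_j(a+tw)=l'_j(a)+t\,l_j(w)$, so
$$
\varphi'(a)=\varphi(a+tw).
$$
Thus (D2) holds, and we obtain a datum $\cD'$. If $a\in H'\cap\sigma^\circ$,
there are arbitrarily large $t$ with $a+tw\in H\cap\sigma^\circ$. Hence
$\alpha(\cD')\ge\alpha(\cD)$. Since $\varphi'\le\varphi$ and $H\subset H'$,
equality holds.

The identity component $L'$ of $H'$ contains $L$ and $w$. The linear forms
$\varphi',l'_{c+1},\ldots,l'_r$ on $L'$ restrict to
$\varphi,l_{c+1},\ldots,l_r$ on $L$. They all vanish at $w$, while $l'_c$ does
not. So the rank in the definition of the dimension grows by at least one, and
$\dim\cD'\le\dim\cD$. The induction hypothesis applies to $\cD'$.
\end{proof}

By Lemma~\ref{formula} and Propositions~\ref{chart}, \ref{codim}
and~\ref{real}, if $1\in\Gamma$ then
\begin{equation}\label{descr}
\Mld_n(\Gamma)=\{\alpha(\cD);\ \cD\text{ discrete},\ d-c\le n,\
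\text{all }\gamma_j\in\Gamma\}.
\end{equation}
For $n\ge1$, we may also require $d\le d(n)$. We now pass to limits. Limits of
closed subgroups of a torus, which go back to Lawrence~\cite{Lw}, were applied to
toric singularities in~\cite{Bo97, Am06}. Sequences of monomial ideals were
treated in~\cite{MN}.

\begin{proof}[Proof of the Main Theorem]
In both parts, $\Gamma$ satisfies the descending chain condition. Let
$\alpha_i=\alpha(\cD_i)$ be a sequence in $\Mld_n(\Gamma)$, with $\cD_i$ as
in~\eqref{descr} and $d\le d(n)$. Condition (D2) at $(1,\ldots,1)$ reads
$$
\sum_j\gamma_{j,i}\min_{m\in S_{j,i}}|m|\le d.
$$
Since $\Gamma$ has a least element, this bounds $r$ and the numbers
$\min_{m\in S_{j,i}}|m|$. Let $M_i\subset\Z^d$ be the lattice dual to $H_i$.
After passing to a subsequence, we may assume the following:
\begin{itemize}
\item[-] $d$, $c$ and $r$ are constant.
\item[-] Each sequence $(\gamma_{j,i})_i$ is non-decreasing, with limit
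$\gamma_j$.
\item[-] For every $m\in\Z^d$, each of the statements $m\in M_i$ and
$m\in S_{j,i}$ is either true for all large $i$ or false for all large $i$.
\end{itemize}

Let $M$ be the group of vectors which eventually lie in $M_i$, and let
$H=\{a\in\R^d;\ (a,M)\subset\Z\}$. Since $M$ is finitely generated,
$H_i\subset H$ for large $i$. The Fourier coefficients of the uniform probability
measure on $H_i/\Z^d$ converge to those of the Haar measure on $H/\Z^d$. So these
measures converge weakly, and every $a\in H$ is a limit of points $a_i\in H_i$.

The set of vectors which eventually lie in $S_{j,i}$ is non-empty, by the bound
above. Let $S_j$ be the finite set of its minimal elements. For large $i$ we have
$S_j\subset S_{j,i}$. Hence $H$ and the $S_j$ satisfy (D1), and
$l_{j,i}\le l_j$ and $\varphi\le\varphi_i$ on $\sigma$. Suppose that
$a_i\to a\in\sigma^\circ$. The elements of $S_{j,i}$ of least $a_i$-weight then
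stay in a fixed finite set, so
\begin{equation}\label{stab}
l_{j,i}(a_i)=l_j(a_i)\quad\text{for large }i.
\end{equation}
It follows that $\varphi_i(a_i)\to\varphi(a)$. In particular (D2) holds, and we
obtain a datum $\cD$. Taking $a\in H\cap\sigma^\circ$ and $a_i\in H_i$, we get
$\limsup\alpha_i\le\alpha(\cD)$. On the other hand, $H_i\subset H$ and
$\varphi\le\varphi_i$ give $\alpha_i\ge\alpha(\cD)$ for large $i$. Therefore
\begin{equation}\label{lim}
\alpha_i\to\alpha(\cD),\qquad\alpha_i\ge\alpha(\cD)\text{ for large }i.
\end{equation}

(i): A strictly increasing sequence has no subsequence satisfying~\eqref{lim}.

(ii): Let $\alpha$ be an accumulation point. Apply the construction to a
sequence $\alpha_i\to\alpha$ with $\alpha_i\ne\alpha$. Then
$\alpha=\alpha(\cD)$. The coefficients of $\cD$ lie in $\Gamma$, since $\Gamma$
is closed.

Suppose that some sequence $(\gamma_{j,i})_i$ is not eventually constant. Then
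$j>c$ and $\gamma_j=1$. Renumber so that $j=c+1$, and replace $c$ by $c+1$ in
$\cD$. This does not change $\varphi$, and gives a datum of dimension at most
$n-1$. By Proposition~\ref{real}, $\alpha\in\Mld_{n-1}(\Gamma)$.

Suppose now that all coefficients are eventually constant. We claim that
$\varphi|_L\ne0$. Otherwise, parts a) and b) of Lemma~\ref{face} and the
finiteness of the number of sets $I$ show that $\varphi(a)=\alpha$ for some
$a\in H\cap\sigma^\circ$. Choose $a_i\in H_i$ converging to $a$. For large $i$ we
have $a_i\in\sigma^\circ$ and $a_i-a\in L$. By~\eqref{stab},
$$
\alpha_i\le\varphi_i(a_i)=\varphi(a_i)=\varphi(a)=\alpha.
$$
Together with~\eqref{lim}, this gives $\alpha_i=\alpha$, a contradiction. Hence
$\dim\cD\le d-c-1\le n-1$, and Proposition~\ref{real} again gives
$\alpha\in\Mld_{n-1}(\Gamma)$.

Conversely, write an element of $\Mld_{n-1}(\Gamma)$ as $\alpha(\cD)$, with $\cD$
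as in~\eqref{descr}. Add one coordinate, keep the sets $S_j$, and replace $H$ by
$H\times\frac1k\Z$. By~\eqref{descr}, $\alpha(\cD)+\frac1k\in\Mld_n(\Gamma)$ for
every $k\ge1$. So $\alpha(\cD)$ is an accumulation point of $\Mld_n(\Gamma)$.
\end{proof}

\begin{thebibliography}{Am06}

\bibitem[Al]{Al} V. Alexeev,
{\em Two two-dimensional terminations},
Duke Math. J. {\bf 69} (1993), 527--545.

\bibitem[Am03]{Am03} F. Ambro,
{\em Inversion of adjunction for non-degenerate hypersurfaces},
Manuscripta Math. {\bf 111} (2003), 43--49.

\bibitem[Am06]{Am06} F. Ambro,
{\em The set of toric minimal log discrepancies},
Cent. Eur. J. Math. {\bf 4} (2006), 358--370.

\bibitem[BB]{BB} J. P. Bell and J. W. Bober,
{\em Bounded step functions and factorial ratio sequences},
Int. J. Number Theory {\bf 5} (2009), 1419--1431.

\bibitem[Bo97]{Bo97} A. Borisov,
{\em Minimal discrepancies of toric singularities},
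Manuscripta Math. {\bf 92} (1997), 33--45.

\bibitem[Bo08]{Bo08} A. Borisov,
{\em Quotient singularities, integer ratios of factorials, and the Riemann
hypothesis}, Int. Math. Res. Not. (2008).

\bibitem[HLL]{HLL} J. Han, J. Liu and Y. Luo,
{\em ACC for minimal log discrepancies of terminal threefolds},
arXiv:2202.05287.

\bibitem[Kk07]{Kk07} M. Kawakita,
{\em Inversion of adjunction on log canonicity},
Invent. Math. {\bf 167} (2007), 129--133.

\bibitem[Kk24]{Kk24} M. Kawakita,
{\em Minimal log discrepancies on a fixed threefold}, arXiv:2412.03006.

\bibitem[Km]{Km} Y. Kawamata,
{\em On Fujita's freeness conjecture for $3$-folds and $4$-folds},
Math. Ann. {\bf 308} (1997), 491--505.

\bibitem[Kh77]{Kh77} A. G. Khovanskii,
{\em Newton polyhedra and toroidal varieties},
Funct. Anal. Appl. {\bf 11} (1977), 289--296.

\bibitem[Kh16]{Kh16} A. G. Khovanskii,
{\em Newton polytopes and irreducible components of complete intersections},
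Izv. Math. {\bf 80} (2016), 263--284.

\bibitem[La]{La} A. Landi,
{\em Minimal log discrepancies are lower semicontinuous and bounded},
arXiv:2611.30971.

\bibitem[Lw]{Lw} J. Lawrence,
{\em Finite unions of closed subgroups of the $n$-dimensional torus},
Applied geometry and discrete mathematics, DIMACS Ser. {\bf 4},
Amer. Math. Soc., 1991, 433--441.

\bibitem[MN]{MN} M. Musta\c{t}\u{a} and Y. Nakamura,
{\em A boundedness conjecture for minimal log discrepancies on a fixed germ},
arXiv:1502.00837.

\bibitem[NS22]{NS22} Y. Nakamura and K. Shibata,
{\em Inversion of adjunction for quotient singularities},
Algebr. Geom. {\bf 9} (2022), 214--251.

\bibitem[NS24]{NS24} Y. Nakamura and K. Shibata,
{\em A counterexample to the PIA conjecture for minimal log discrepancies},
preprint, 2024.

\bibitem[Sh88]{Sh88} V. V. Shokurov,
{\em Problems about Fano varieties},
Birational geometry of algebraic varieties: open problems, Katata, 1988, 30--32.

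\bibitem[Sh04]{Sh04} V. V. Shokurov,
{\em Letters of a bi-rationalist V. Minimal log discrepancies and termination
of log flips}, Proc. Steklov Inst. Math. {\bf 246} (2004), 315--336.

\end{thebibliography}

\end{document}
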